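\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pe}{\mathbf{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Proof}{\noindent\textbf{Proof:} \ }
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}

\title{{\sc Euler operators: surjectivity on Schwartz distributions and right inverses on temperate distributions}}
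\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotetext{{\em Key words and phrases:} Euler differential operators, global solvability, continuous linear right inverse, localization at infinity, Phragm\'en--Lindel\"of principle.}

\begin{abstract}
By a theorem of Vogt, every Euler operator $P(\theta)\ne0$, $\theta_j=x_j\partial/\partial x_j$, is surjective on $\cS'(\R^d)$. We determine, in every dimension and by algebraic conditions on $P$, which of these operators have a continuous linear right inverse on $\cS'(\R^d)$ and which are surjective on $\cD'(\R^d)$. A right inverse exists for all $P$ if and only if $d\le2$. Surjectivity on $\cD'(\R^d)$ can fail already for $d=2$, the case that had remained open. It holds whenever $P(\partial)$ is hypoelliptic, contrary to a published claim.
\end{abstract}

This paper concerns the global solvability of $P(\theta)S=T$, where $P\neq0$ is a polynomial and $\theta_j=x_j\,\partial/\partial x_j$. For smooth and for real analytic functions the problem was investigated by Doma\'nski and Langenbruch \cite{DL1,DL2}. Vogt \cite{V1} proved that $P(\theta)$ is always surjective on $\cS'(\R^d)$ and asked whether the same is true on $\cD'(\R^d)$. In \cite{V2} he proved this for distributions of finite order, presented counterexamples in $\cD'(\R^d)$ for $d\ge3$, and left $d=2$ undecided.

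We sharpen the theorem of \cite{V1} in two ways. First we find out when the temperate solution can be chosen to depend linearly and continuously on $T$. This is so exactly when all irreducible factors of all localizations of $P$ have zeros in one fixed tube (Theorem \ref{tS}), and that is always the case for $d\le2$. Then we find all $P$ for which the theorem extends from $\cS'(\R^d)$ to $\cD'(\R^d)$. It extends unless a localization of $P$, stretched in one coordinate direction, has a branch of a special kind (Theorem \ref{tD}). For $d=2$ the condition can be read off from the Puiseux expansions of $P$. For instance, $\theta_2+\theta_1^3$ is surjective on $\cD'(\R^2)$, whereas $\theta_2-\theta_1^3$ and $i\theta_2+\theta_1^2$ are not. Our result confirms the Schr\"odinger and wave examples of \cite{V2}. It contradicts the Laplace and heat examples given there, since these operators turn out to be surjective. The gap in the argument of \cite{V2} is explained at the end of the paper.

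We borrow several ideas. Localizations at infinity, and the passage from propagation of regularity to surjectivity, are due to H\"ormander \cite[Chapter X]{H1}. The use of Phragm\'en--Lindel\"of estimates on the zero variety goes back to \cite{H3} and, for right inverses, to Meise, Taylor and Vogt \cite{MTV}; see also Langenbruch's work \cite{L} on Fourier hyperfunctions. Functions are extended from the variety by the method of Ehrenpreis \cite{E}.

\section{Preliminaries}

We write $V(Q)$ for the complex zero set of a polynomial $Q$ and $V=V(P)$. The transpose of $P(\theta)$ is $P^*=P(-1-\theta)$. In the proofs we assume $d\ge2$. For $d=1$ our conditions always hold, and so do the conclusions, by \cite{V1,V2} and because the kernel is finite dimensional. We put $z=(z',z_d)$, $\one=(1,\dots,1)$ and
$$\Gamma_L=\{z:|\re z_k|\le L\text{ for all }k\},\qquad \Omega_N=\{z:\re z_k>-N\text{ for all }k\}.$$
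The corresponding sets in $\C^{d-1}$ are $\Gamma'_L$ and $\Omega'_N$. The algebraic closure $\K$ of $\C(t)$ is regarded as a field of Puiseux series, each convergent on some set $|t|>A$, $|\arg t|<\pi$. We call $g\in\K$ {\em admissible} if, as $t\to\infty$,
$$g(t)=c\,t^\rho(1+o(1)),\qquad c\ne0,\quad 0<\rho\le1,\quad|\arg c|\le(1-\rho)\pi/2 .$$
For $\rho>0$ these conditions say that $ct^\rho$ maps the right half-plane into itself.

\begin{definition}\label{d1}
Consider the non-zero polynomials of the form
$$Q(w)=\lim_{n\to\infty}c_nP(i\xi_{n,1}+w_1,\dots,i\xi_{n,j}+r_nw_j,\dots,i\xi_{n,d}+w_d)$$
with $c_n\in\C$ and $\xi_n\in\R^d$. If $r_n=1$ for all $n$, then $Q$ is called a {\em localization} of $P$. If $r_n\to+\infty$, it is called a {\em $j$-localization}.

$P$ is {\em obstructed} if, for some $j$, a $j$-localization of $P$ vanishes on a hypersurface
$$a\cdot w+g(w_j)=0\qquad(w_j\text{ large}),$$
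where $g$ is admissible and $a\in[0,\infty)^d$, $a\neq0$, $a_j=0$.
\end{definition}

For any $\xi_n$ and $r_n$, a limit $Q\ne0$ exists along a subsequence with suitable $c_n$. Hence $P$ is obstructed if one of its factors is. Replacing $P$ by a translate does not affect the property.

If $Q$ is a $d$-localization, then so is every non-zero limit of multiples of $Q(w'+i\eta_n,w_d)$, $\eta_n\in\R^{d-1}$. Take $\eta_n=n\eta$ and let $\eta$ run through a basis of the real vectors orthogonal to $a$. This shows that for an obstructed $P$, say with $j=d$, we can arrange
\begin{equation}\label{red}
Q(w)=q(a\cdot w',w_d),\qquad a\cdot\one=1,\qquad q(-g(t),t)=0,\qquad|\xi_n|\le r_n^{C}.
\end{equation}
For the last inequality, note that the infimum of those $|\xi|$ for which $Q$ can be approximated within $\ve$, with some $r>1/\ve$, is a semialgebraic function of $\ve$. So it is $O(\ve^{-C})$.

Two standard facts will be used repeatedly.
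\begin{itemize}
\item[(M)] (Malgrange, see \cite[Section 7.3]{H1}.) For a polynomial $D\ne0$ and $\ve>0$ there is $C$ such that $|F(\zeta)|\le C\sup_{|z-\zeta|<\ve}|D(z)F(z)|$ for all $\zeta$ and all $F$ holomorphic on that ball.
\item[(H)] (H\"ormander \cite[Theorem 4.4.2]{H2}, with interior estimates.) Let $\beta$ be a smooth $\bar\partial$-closed $(0,1)$-form on a convex open set in $\C^k$, with $|\beta|\le B(1+|z|)^K$. Then $\bar\partial b=\beta$ has a smooth solution, linear in $\beta$, with $|b|\le C_\ve B(1+|z|)^{K+k+3}$ at distance $\ge\ve$ from the boundary.
\end{itemize}

A function has parity $\pe\in\{0,1\}^d$ if it is even in $x_k$ when $\pe_k=0$ and odd in $x_k$ when $\pe_k=1$. Since $P^*$ preserves parity, we may treat one parity at a time. We use the Mellin transform
$$\hat f(z)=\int_{(0,\infty)^d}f(x)\,x^z\,dx,\qquad\widehat{P^*f}=P\hat f,$$
and for $L\in\N$ we set
$$\Pi_L(z)=\prod_{k}\ \prod_{0\le l\le L,\ l\equiv\pe_k\,(2)}(z_k+1+l),\qquad|F|_L=\sup_{\Gamma_L}(1+|z|)^L|\Pi_LF|.$$
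Note that $|\Pi_L|\le|\Pi_{L'}|$ on $\Gamma_{L+1}$ if $L\le L'$. Let $\cS_k$ be the space of all $f$ with $\|f\|_k=\sum_{|\alpha|\le k}(\|\partial^\alpha f\|_{L^2}+\|x^\alpha f\|_{L^2})<\infty$. The space $\cS$ is dense in $\cS_k$, and these norms define its topology. The next lemma is classical in substance.

\begin{lemma}\label{mel}
(a) If $f\in C_c^{d(N+1)}$ has parity $\pe$, then $\Pi_N\hat f$ is holomorphic on $\Omega_{N+2}$ and bounded on each set $\Omega_N\cap\Gamma_L$. The seminorm $|\hat f|_L$ is continuous on $\cS$. For supports in a fixed compact set it is dominated by the $C^{(d+1)(L+1)}$-norm.

(b) Let $L\ge d$, let $\Pi_LF$ be holomorphic in the interior of $\Gamma_L$, and let $|F|_L<\infty$. Then $F=\hat f$ on $\re z=-\frac12\one$ for an $f\in\cS_{L-d}$ of parity $\pe$, and $\|f\|_{L-d}\le C|F|_L$.
\end{lemma}

\Proof Put $m_\alpha(z)=\prod_k(z_k+1)\cdots(z_k+\alpha_k)$. Integration by parts gives
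$$m_\alpha(z)\hat f(z)=(-1)^{|\alpha|}\int_{(0,\infty)^d}\partial^\alpha f(x)\,x^{z+\alpha}dx .$$
Take $\alpha=(N+1)\one$. The right side vanishes at $z_k=-1-l$ if $0\le l\le N$ and $l\not\equiv\pe_k$, because then $\partial_k^lf=0$ on $x_k=0$. Now (a) follows from (M) and from $z_k\hat f=((-1-\theta_k)f)\,\widehat{\ }$.

For (b), Plancherel's theorem provides $f\in L^2$. Let $|\alpha|\le L-d$ and let $g\in\cD$ have parity $\pe+\alpha$. By Parseval's formula, $\int f\,\partial^\alpha g$ is a constant multiple of
$$\int_{\re z=-\one/2}F(z)\,m_\alpha(z)\,\hat g(-\one-z-\alpha)\,dz .$$
In the region $-\frac12-\alpha_k\le\re z_k\le-\frac12$, the poles of the first factor lie at integers $z_k\not\equiv\pe_k$ and those of the last factor at integers $z_k\equiv\pe_k$. All are simple, so $m_\alpha$ cancels them. Moving the contour to $\re z=-\frac12\one-\alpha$ gives the bound $C|F|_L\|g\|_{L^2}$. For $\int f\,x^\alpha g$ we move it to $\re z=\alpha-\frac12\one$, and meet no poles. \qed

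So the Mellin transform identifies the functions of parity $\pe$ in $\cS$ with a Fr\'echet space $\cH$ of meromorphic functions, with seminorms $|\cdot|_L$. By (M), multiplication by a non-zero polynomial is an isomorphism of $\cH$ onto a closed subspace. In particular $P^*$ is an isomorphism of $\cS$ onto a closed subspace, which is equivalent to the theorem of \cite{V1}.

We also need to pass to the limit along varying varieties. Let $P_n\to Q\ne0$ be polynomials of bounded degree on $\C^k$, $k\ge2$. Let $u_n=\alpha_n\log|F_n|+\beta_n$ with $\alpha_n>0$, where near any given compact set $F_n$ is holomorphic for large $n$. The {\em upper limit} of $u_n$ is the upper semicontinuous function
$$v(w)=\lim_{\ve\to0}\,\limsup_{n\to\infty}\ \sup\{u_n(\tilde w):P_n(\tilde w)=0,\ |\tilde w-w|<\ve\},\qquad w\in V(Q).$$
We count the constant $-\infty$ as plurisubharmonic.

\begin{lemma}\label{lim}
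Assume $v<+\infty$.

(a) $v$ is plurisubharmonic on the regular part of $V(Q)$.

(b) If $\Sigma$ is a nowhere dense analytic subset of a neighbourhood of $w$ in $V(Q)$, then $v(w)=\limsup_{\tilde w\to w,\,\tilde w\notin\Sigma}v(\tilde w)$.

(c) If $Y\subset V(Q)$ is an irreducible algebraic set on which $v$ is bounded above, then $v$ is constant on the set of points that are regular for both $Y$ and $V(Q)$.
\end{lemma}

\Proof In suitable linear coordinates $(w'',s)$ there are arbitrarily small polydiscs $U\times D$ about $w$ with $Q\ne0$ on $\overline U\times\partial D$. For large $n$ the function $\max\{u_n(w'',s):s\in D,\ P_n(w'',s)=0\}$ is plurisubharmonic on $U$. Hence so is the upper limit of these functions, which is $\max\{v(w'',s):s\in D,\ Q(w'',s)=0\}$. At a regular point we may take $V(Q)$ to be a graph over $U$, and (a) follows. The value of a plurisubharmonic function at a point is its upper limit there off any null set, which gives (b). Finally, (c) follows from (a) and Liouville's theorem for Zariski open subsets of an irreducible algebraic variety. \qed

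\section{Right inverses on $\cS'(\R^d)$}

$P(\theta)$ has a continuous linear right inverse on $\cS'$ if and only if $P^*\cS$ is complemented in $\cS$. This holds if and only if $E=\cS/P^*\cS$ has property (DN): for a fundamental system of seminorms there is $N$ such that for each $k$ there are $L$ and $C$ with $\|\cdot\|_k^2\le C\|\cdot\|_N\|\cdot\|_L$. Indeed, $\cS\cong s$ has (DN) and ($\Omega$), and (DN) passes to subspaces. Conversely, an exact sequence of nuclear Fr\'echet spaces splits if the subspace has ($\Omega$) and the quotient has (DN) \cite[Theorem 30.1]{MV}. We begin by describing the topology of $E$.

\begin{lemma}\label{ext}
Let $P$ be irreducible. On the part of $E$ of parity $\pe$ the topology is given by the seminorms $|\hat f|_{V,L}=\sup_{V\cap\Gamma_L}(1+|z|)^L|\Pi_L\hat f|$.
\end{lemma}

\Proof These seminorms are continuous and vanish on $P^*\cS$. For the converse, let $F$ be holomorphic near $\Gamma_{L+1}$ and $B=\sup_{V\cap\Gamma_{L+1}}|F|<\infty$. We claim that there is $G$, holomorphic near $\Gamma_{L+1/2}$, with $G=F$ on $V$ and $|G|\le C_LB(1+|z|)^K$, where $K$ depends only on $P$.

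The normalized translates of $P$ lie in a compact set of non-zero polynomials. So there are finitely many polydiscs $U\times D\subset\{|w|<1/4\}$ centred at $0$, each in linear coordinates $(w'',s)$ in which $P$ has constant leading coefficient in $s$, such that for every $\zeta$ one of them satisfies $P(\zeta+\cdot)\ne0$ on $\overline U\times\partial D$. For $\zeta\in\Gamma_{L+3/4}$ let $G_\zeta$ be the remainder in the Weierstrass division of $F$ by $P$ on $\zeta+U\times D$. It is the Lagrange interpolation polynomial in $s$ of $F$ at the zeros of $P$ in the disc. Hence $|\Delta G_\zeta|\le CB(1+|\zeta|)^{K_0}$, where $\Delta\ne0$ is the discriminant of $P$ with respect to $s$. By (M), $G_\zeta$ itself obeys such a bound on a ball of fixed radius about $\zeta$.

Take a partition of unity $(\chi_\zeta)$ on $\Gamma_{L+3/4}$, with bounded overlap and bounded gradients, subordinate to sufficiently small balls of fixed radius, and put $G_0=\sum\chi_\zeta G_\zeta$. Then $\bar\partial G_0=P\beta$ with a closed form $\beta$, which near $\zeta_0$ equals $\sum\bar\partial\chi_\zeta\,(G_\zeta-G_{\zeta_0})/P$. By (M) and (H) we can solve $\bar\partial b=\beta$ with a polynomial bound, and $G=G_0-Pb$ proves the claim.

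Apply this to $F=\omega\Pi_L\hat f$, where $\omega=\prod_k(z_k+L+2)^{K+L}$, and put $F_1=G/(\omega\Pi_L)$, $F_2=(\hat f-F_1)/P$. Then $|F_1|_L\le C|\hat f|_{V,L'}$ for some $L'$ independent of $f$. Moreover $\Pi_LF_2$ is holomorphic and $|F_2|_L<\infty$ by (M). By Lemma \ref{mel}, $f=f_1+P^*f_2$ with $f_1,f_2\in\cS_{L-d}$ and $\|f_1\|_{L-d}\le C|\hat f|_{V,L'}$. Approximating $f_2$ by Schwartz functions, we see that $|\hat f|_{V,L'}$ dominates the quotient seminorm of order $L-d-2\deg P$. \qed

This leads to the first of our two characterizations.

\begin{theorem}\label{tS}
$P(\theta)$ has a continuous linear right inverse on $\cS'(\R^d)$ if and only if there is $N$ such that every irreducible factor of every localization of $P$ has a zero in $\Gamma_N$.
\end{theorem}

\Proof Each of the two properties holds for a product exactly when it holds for both factors. So let $P$ be irreducible.

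Assume the condition, and enlarge $N$ so that the zeros lie in the interior of $\Gamma_N$. We claim that for each $k$ there is $\lambda\in\N$ such that
\begin{equation}\label{two}
|G(\zeta)|^2\le\sup_{V\cap B\cap\Gamma_N}|G|\cdot\sup_{V\cap B}|G|
\end{equation}
whenever $\zeta\in V\cap\Gamma_k$ and $G$ is holomorphic near the closed ball $B$ of radius $\lambda$ about $\zeta$. Otherwise there are $\zeta_n$, balls $B_n$ of radius $n$, and functions $u_n=\alpha_n\log|G_n|+\beta_n$ with $u_n\le0$ on $V\cap B_n$, $u_n\le-1$ on $V\cap B_n\cap\Gamma_N$, and $u_n(\zeta_n)\ge-1/2$. Translate by $i\im\zeta_n$ and pass to a localization $Q$. By Lemma \ref{lim}(c) the upper limit $v$ is constant on the regular points of $V(Q)$ in each irreducible component, and by assumption the constant is $\le-1$. So $v\le-1$ everywhere by Lemma \ref{lim}(b). But $v\ge-1/2$ at a limit point of $\re\zeta_n$. This proves (\ref{two}).

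Let $k\ge N$ and take $G=\Pi_{k+\lambda}\hat f$. The first supremum in (\ref{two}) is at most $|\hat f|_{V,N}$ times a fixed polynomial in $|\zeta|$. The second is at most $C(1+|\zeta|)^{-L}|\hat f|_{V,L}$ for each $L\ge k+\lambda$. For large $L$ we obtain
\begin{equation}\label{DN}
|\hat f|_{V,k}^2\le C\,|\hat f|_{V,N}\,|\hat f|_{V,L}.
\end{equation}
By Lemma \ref{ext}, $E$ has (DN).

Conversely, assume (\ref{DN}) for even functions, with a fixed $N$. If $P$ is linear the condition is evident, so we may assume that $P$ divides no $\Pi_k$. Suppose that a localization $Q=\lim c_nP(i\xi_n+\cdot)$ has an irreducible factor $q$ without zeros in $\Gamma_N$. Write $Q=q^\mu D$ with $q\nmid D$. Choose $w^0\in V(q)$ with $D(w^0)\ne0$, and $k$ with $w^0\in\Gamma_{k-1}$. Put
$$G(w)=D(w)\exp(w_1^2+\dots+w_d^2),\qquad G_n(z)=G(z-i\xi_n).$$
All powers $G_n^p$ belong to $\cH$. Insert them into (\ref{DN}), take $p$-th roots and let $p\to\infty$. This gives
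$$|G_n(z)|^2\le\sup_{V\cap\Gamma_N}|G_n|\cdot\sup_{\Gamma_L}|G|\qquad(z\in V\cap\Gamma_k,\ \Pi_k(z)\ne0).$$
The right side tends to $0$, because $G$ vanishes on $V(Q)\cap\Gamma_N$ and at infinity in $\Gamma_N$. The left side tends to $|G(w^0)|^2\ne0$ for suitable $z=i\xi_n+w^0+o(1)$. This is a contradiction. \qed

\begin{corollary}\label{cS}
For $d\le2$ every non-trivial Euler operator has a continuous linear right inverse on $\cS'(\R^d)$. For $d\ge3$ the operator $\theta_1\theta_2-\theta_3$ has none.
\end{corollary}

\Proof For $P=z_1z_2-z_3$, the points $\xi_n=(0,n,kn,0,\dots)$ give the localization $w_1-k$, and $k\in\N$ is arbitrary.

Let $d=2$. For $\epsilon=\pm1$ write $P(\epsilon i\lambda,z_2)=p(\lambda)\prod_\nu(z_2-f_\nu(\lambda))$ with a polynomial $p$ and $f_\nu\in\K$. Let $\xi_{n,1}=\epsilon\lambda_n$ with $\lambda_n\to+\infty$. At the point $(i\xi_{n,1}+s,\,i\xi_{n,2}+r_nt)$ the first factor is $p(\lambda_n)(1+o(1))$, and each of the others has the form
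\begin{equation}\label{fac}
i\xi_{n,2}-f(\lambda_n)+r_nt+\epsilon if'(\lambda_n)(1+o(1))\,s,
\end{equation}
locally uniformly in $s$. Here we need $r_n=1$. Bounded sequences $\xi_n$ only produce imaginary translates of $P$, so by symmetry we may assume $|\xi_{n,2}|\le\lambda_n$. If $f(\lambda)/\lambda\to\infty$, then (\ref{fac}) has a constant limit after normalization. Otherwise $f'$ is bounded. Then the limit is constant, or it is linear with a zero $(0,t)$ where $\re t=\lim_{\lambda\to+\infty}\re f(\lambda)$. Only finitely many such numbers occur. \qed

\section{A Phragm\'en--Lindel\"of estimate}

By a {\em fan} we mean a set $W=\bigcup_{0<\ve<1}\{t:|t|>A_\ve,\ |\arg t|<\pi/2-\ve\}$. We call $q\in\K[w']$ {\em stable} if there are a fan $W$ and $N\in\R$ such that $q$ is holomorphic on $\C^{d-1}\times W$ and has no zero in $\Omega_N'\times W$.

\begin{lemma}\label{stab}
Let $q\in\K[w']$ be a stable divisor of a $d$-localization $Q(w',t)$ of $P$. If $q(g(t)\one,t)=0$ for some unbounded $g\in\K$, then $P$ is obstructed.
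\end{lemma}

\Proof Fix $W$ and $N$. Let $\cF$ be the set of all non-constant $q\in\K[w']$ that divide some $d$-localization and are stable with these $W$ and $N$.

Let $q\in\cF$ have degree $\mu$ in $w'$ and principal part $q^{\rm pr}=\lim_{\lambda\to\infty}\lambda^{-\mu}q(\lambda w',t)$. By Hurwitz's theorem $q^{\rm pr}$ has no zero in $\Omega_0'\times W$. So for $\eta\in\R^{d-1}$ and $t\in W$ the polynomial $s\mapsto q(i\eta+s\one,t)$ has exactly $\mu$ roots $s_\nu(\eta,t)$, and $\re s_\nu\le-N$. Their sum has the form
$$\sum_\nu s_\nu(\eta,t)=-B_q(t)-i\mu\,a(t)\cdot\eta,\qquad a(t)\cdot\one=1 .$$
Since the real part is bounded above, $a(t)$ is real. Being holomorphic, it is a constant $a$. Thus $\sum\re s_\nu=-\re B_q(t)$ does not depend on $\eta$, and each $\re s_\nu$ is bounded in $\eta$.

Suppose that a root $s_\nu(0,t)\in\K$ is unbounded. Since $\re s_\nu\le-N$ on the fan, $-s_\nu$ is admissible, and then $\re B_q(t)\to+\infty$ as $t\to+\infty$. Conversely, if $\re B_q$ is unbounded as $t\to+\infty$, some root is unbounded. By hypothesis there are $q\in\cF$ with this property. We choose one of minimal degree $\mu$.

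We claim that for each $t_0\in W$ the differences of the roots $s_\nu(\eta,t_0)$ are bounded in $\eta$. Otherwise, along some sequence $\eta_n$, the roots fall into at least two clusters $i\lambda_{n,\kappa}+O(1)$, with real $\lambda_{n,\kappa}$ whose mutual distances tend to infinity. The translates of $q$ by $i(\eta_n+\lambda_{n,\kappa}\one)$ lie in a finite dimensional space. So along a subsequence suitable multiples converge to some $q_\kappa\neq0$. Doing the same with the cofactor of $q$, we see that $q_\kappa$ divides a $d$-localization. By Hurwitz's theorem $q_\kappa\in\cF$, and its degree $\mu_\kappa$ is the size of the cluster. For every $t\in W$, exactly $\mu_\kappa$ of the numbers $s_\nu(\eta_n,t)-i\lambda_{n,\kappa}$ converge to the roots of $q_\kappa(s\one,t)$. As $\sum\mu_\kappa=\mu$, all roots are accounted for. Therefore $\re B_q=\sum_\kappa\re B_{q_\kappa}$, and one of the summands is unbounded. This contradicts the minimality of $\mu$.

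On the hyperplane $a\cdot\eta=0$ the sum of the roots is constant, so by the claim all roots are bounded there. The coefficients of $s\mapsto q(i\eta+s\one,t)$ are then bounded polynomials on this hyperplane, hence constant. This means $q(w',t)=q((a\cdot w')\one,t)$. As $q^{\rm pr}$ has no zero in $\Omega_0'\times W$, we have $a_k\ge0$ for all $k$. An unbounded root of $q(s\one,t)$ now gives the hypersurface required in Definition \ref{d1}. \qed

The following estimate is the core of the paper.

\begin{proposition}\label{PL}
Let $P=\sum_{k=0}^mp_k(z')z_d^k$, $p_m\ne0$, be not obstructed. Let $N\in\N$ be so large that every irreducible component of $V(p_m)$ meets $\Omega'_N$. Let $F$ be meromorphic on $\C^d$, with $F_L=\Pi_L(z')F$ holomorphic near $\Gamma'_L\times\C$. Assume that for some $\sigma>0$, all $L\ge N$ and all $k$,
\begin{align}
|F_L(z)|&\le C_{L,k}(1+|z|)^{-k}e^{\sigma|\re z_d|}&&\text{if }z'\in\Gamma'_L,\label{h1}\\
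|F_L(z)|&\le C_L(1+|z'|)^{C_L}&&\text{if }z\in V,\ z'\in\Gamma_L'\cap\Omega'_N,\ \re z_d\ge0.\label{h2}
\end{align}
Then for all $M\ge N$, all $k$ and all $\ve>0$ there is $C$ with
$$|F_M(z)|\le C(1+|z|)^{-k}e^{\ve\re z_d}\qquad\text{if }z\in V,\ z'\in\Gamma'_M,\ \re z_d\ge0.$$
\end{proposition}

\Proof {\em Step 1.} We first show that $\log|F_L(z)|\le o(|z_d|)$ if $z\in V$, $\re z_d\ge0$, $z_d\to\infty$ and $z'$ stays in a compact subset of $\Gamma'_L$.

Otherwise there are such points $\zeta_n$ with $R_n=|\zeta_{n,d}|\to\infty$ and $\log|F_L(\zeta_n)|\ge\delta R_n$, $\delta>0$. We have $R_n^{-m}P(z',R_nt)\to p_m(z')t^m$. Let $v$ be the upper limit of $R_n^{-1}\log|F_{L_n}(z',R_nt)|$, where $L_n\to\infty$ so slowly that the constants in (\ref{h1}), (\ref{h2}) do not contribute. Then $v\le\sigma|\re t|$, and $v\le0$ if $z'\in\Omega'_N$ and $\re t>0$. Apply Lemma \ref{lim}(c) to $Z\times\{t\}$ for each component $Z$ of $V(p_m)$, and then Lemma \ref{lim}(b). We get $v\le0$ for $\re t\ge0$. But $v\ge\delta$ at a limit point of $(\zeta_n',\zeta_{n,d}/R_n)$.

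\medskip
{\em Step 2.} Suppose that the proposition fails. Then there are $\zeta_n\in V$ with $\zeta_n'\in\Gamma'_M$, $\zeta_{n,d}=r_n+i\xi_n$, $r_n\ge0$ and
$$|F_M(\zeta_n)|\ge n(1+|\zeta_n|)^{-k}e^{\ve r_n}.$$
By (\ref{h1}), $r_n\to\infty$ and $\log(1+|\zeta_n|)=o(r_n)$. We may assume that $\re\zeta_n'$ converges. Put
$$P_n(w',\tau)=P(\zeta'_n+w',i\xi_n+\tau),\qquad u_n(w',\tau)=\log|F_{L_n}(\zeta_n'+w',i\xi_n+\tau)|-\gamma_n .$$
If $L_n\to\infty$ slowly enough, we can choose $\gamma_n=o(r_n)$ so that for $|w'|\le L_n-M$
\begin{equation}\label{un}
u_n\le\sigma|\re\tau|,\qquad\text{and}\qquad u_n\le0\ \text{ if }P_n=0,\ w'\in\Omega'_{N-M},\ \re\tau\ge0 .
\end{equation}
Moreover $u_n(0,r_n)\ge(\ve-o(1))r_n$.

We restrict to a plane. Let $h_n(s,\tau)=P_n(s\one,\tau)$, or $h_n=\tau-r_n$ if the former vanishes identically. In both cases $h_n(0,r_n)=0$, and $h_n(s,\tau)=0$ implies $P_n(s\one,\tau)=0$. A {\em scale} is a sequence $R_n\ge r_n$, defined along a subsequence, for which suitable multiples of $h_n(s,R_nt)$ converge to a polynomial $h\ne0$. Let $v_R$ be the upper limit of $u_n(s\one,R_nt)/R_n$ on $V(h)$. We shall prove:
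\begin{equation}\label{claim}
\text{for every scale, }v_R\le0\text{ on }V(h)\cap\{\re t\ge0\}.
\end{equation}
For $R_n=r_n$ this contradicts $v_R(0,1)\ge\ve$.

We use descending induction on the degree $\ell$ of $h$ in $t$, which is bounded in terms of $P$. We are free to pass to subsequences: a positive value of $v_R$ is attained as a limit along some subsequence, and then it persists in all further ones.

It suffices to show that for every root $s=g(t)\in\K$ of $h$ the function $v_R(g(t),t)$ is bounded above for large $|t|$, $\re t>0$. Indeed, off a finite set, $\max\{v_R(s,t):h(s,t)=0\}$ is then subharmonic and bounded above in $\re t>0$. It is also $\le\sigma\re t$, so it is $\le0$. If $V(h)$ contains a line $t=t_0$ with $\re t_0>0$, then $v_R\le0$ at all but finitely many of its points, by Lemma \ref{lim}(c) and (\ref{un}). Lemma \ref{lim}(b) takes care of the remaining points.

\medskip
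{\em Step 3: $g$ is unbounded.} We may assume that multiples of $P_n(w',R_nt)$ converge to some $Q\ne0$. This is a $d$-localization of a translate of $P$. Let $v$ be the upper limit of $u_n(w',R_nt)/R_n$ on $V(Q)$. Then $(g(t)\one,t)\in V(Q)$ and $v_R(g(t),t)\le v(g(t)\one,t)$.

Let $q_1,q_2,\dots$ be the distinct irreducible factors of $Q$ in $\K[w']$. By Noether's theorem, absolute irreducibility in a given degree is expressed by the non-vanishing of one of finitely many polynomials in the coefficients \cite[Chapter V]{S}. Hence for $|t|>A$, $|\arg t|<\pi$ and large $A$, the sets $Y_{\nu,t}=V(q_\nu(\cdot,t))$ are the distinct irreducible components of $V(Q(\cdot,t))$.

Call a point of $Y_{\nu,t}$ generic if $\nabla_{w'}q_\nu\ne0$ there and no other factor vanishes. By Lemma \ref{lim}(c), $v(\cdot,t)$ takes a constant value $v_\nu(t)$ at the generic points of $Y_{\nu,t}$. Through a generic point there is a local holomorphic section $t\mapsto w'(t)\in Y_{\nu,t}$, so $v_\nu$ is subharmonic. By Lemma \ref{lim}(b), for large $|t|$,
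$$v(g(t)\one,t)\le\max\{v_\nu(t):q_\nu(g(t)\one,t)\equiv0\}.$$

By Lemma \ref{stab}, none of the $q_\nu$ occurring here is stable. So the set of those $t$ for which $Y_{\nu,t}$ meets $\Omega'_{N-M}$ is unbounded in some sector $|\arg t|<\pi/2-\delta$. This set is semialgebraic, so it contains a curve tending to infinity in that sector. On the curve $v_\nu\le0$ by (\ref{un}), and everywhere $v_\nu\le\sigma|\re t|$. Outside a large disc the curve divides the right half-plane into parts that lie in sectors of opening $\pi-\delta$. By the Phragm\'en--Lindel\"of theorem $v_\nu$ is bounded above on each of them.

\medskip
{\em Step 4: $g(t)\to s_0\in\C$.} Write
$$c_nh_n(s,R_nt)=\sum_lh_{n,l}(s)t^l\longrightarrow h=\sum_{l\le\ell}h_{\infty,l}(s)t^l .$$
Then $h_{\infty,\ell}(s_0)=0$. Choose a disc $D$ about $s_0$ with $3\delta:=\min_{\partial D}|h_{\infty,\ell}|>0$. Define $\rho_n$ by
$$\sum_{l>\ell}\rho_n^{\,l-\ell}\sup_D|h_{n,l}|=\delta,$$
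with $\rho_n=\infty$ if these $h_{n,l}$ all vanish. Then $\rho_n\to\infty$. If $A$ and $n$ are large and $A\le|t|\le\rho_n$, the polynomial $t^{-\ell}\sum_lh_{n,l}t^l$ differs from $h_{\infty,\ell}$ by less than $3\delta$ on $\overline D$. So it has no zero on $\partial D$, and
$$U_n(t)=\max\{u_n(s\one,R_nt)/R_n:s\in D,\ h_n(s,R_nt)=0\}$$
is subharmonic in this annulus. Also $U_n\le\sigma|\re t|$.

If $\rho_n=\infty$ along a subsequence, Step 1 and the Phragm\'en--Lindel\"of theorem give $U_n\le\sigma A$ for $\re t\ge0$. Otherwise $\rho_nR_n$ is, along a subsequence, a scale whose limit polynomial has degree $>\ell$ in $t$. By the induction hypothesis $U_n\le\ve_n\rho_n$ on the arc $|t|=\rho_n$, $\re t\ge0$, where $\ve_n\downarrow0$. The harmonic measure of this arc in the half-disc is at most $C|t|/\rho_n$. Hence $U_n(t)\le\sigma A+C\ve_n|t|$ on the right half of the annulus. In both cases $v_R(g(t),t)\le\sigma A$ for large $|t|$, $\re t>0$. This proves (\ref{claim}) and the proposition. \qed

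\section{Euler operators on $\cD'(\R^d)$}

For a function $f$ with a given parity in $x'$ we use the partial transform
$$\tilde f(z',y)=e^y\int_{(0,\infty)^{d-1}}f(x',e^y)\,x'^{\,z'}dx' .$$
It turns $P^*$ into the ordinary differential operator $P(z',-\partial_y)$, and $\hat f(z)=\int\tilde f(z',y)e^{z_dy}dy$. We first derive propagation of regularity from Proposition \ref{PL}.

\begin{lemma}\label{reg}
Let $P$ be irreducible and not obstructed. There is $N_1\ge\deg P$ such that the following holds for all $\vp\in C_c^{N_1}(\R^d)$ and all cubes $K=[-R,R]^d$.

(a) If $P^*\vp=0$ outside $K$, then $\vp=0$ outside $K$.

(b) If $P^*\vp$ is $C^\infty$ outside $K$, then so is $\vp$.
\end{lemma}

\Proof It is enough to consider the half-space $x_d>R$ and a fixed parity in $x'$. Take $N\ge1$ as in Proposition \ref{PL} and $N_1\ge d(N+1)+\deg P$.

In case (a), which is also contained in \cite{V2}, $\tilde\vp(z',\cdot)$ solves a homogeneous equation for $y>\log R$ and vanishes for large $y$. So it vanishes for $y>\log R$ whenever $p_m(z')\ne0$, and (a) follows.

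For (b), dilations in $x_d$ allow us to assume $R<1$ and to prove smoothness for $x_d>1$ only. Take a smooth $\chi(x_d)$ with support in $(R,\infty)$ and $\chi=1$ on $[1,\infty)$. Then $P^*(\chi\vp)=\psi_0+\psi_1$, where $\psi_1=\chi P^*\vp\in\cD$ and $\psi_0\in C_c^{d(N+1)}$ has support in $R<x_d\le1$. By Lemma \ref{mel}(a), $F=\hat\psi_1$ satisfies (\ref{h1}). At the points of $V$ with $z'\in\Omega'_N$ we have $\Pi_L(z')F=-\Pi_L(z')\hat\psi_0$, and this gives (\ref{h2}). So Proposition \ref{PL} applies.

For $p_m(z')\ne0$, and $z'$ outside the poles of $F$, put
$$f(z',y)=\frac1{2\pi i}\int_{\re\tau=\gamma}e^{-\tau y}\,\frac{F(z',\tau)}{P(z',\tau)}\,d\tau,$$
where $\gamma$ exceeds the real parts of all roots of $P(z',\cdot)$. This is the solution of $P(z',-\partial_y)f=\tilde\psi_1$ that vanishes for large $y$. Hence $f=\tilde\vp$ if $y>0$ and $z'\in\Omega'_N$.

Since $P$ is irreducible, there is a polynomial $\Delta(z')\ne0$, divisible by $p_m$, in the ideal generated by $P$ and $\partial_dP$. Let $\Delta(z')\ne0$, so that the roots are simple. Move the line of integration to a $\gamma\in[0,m+1]$ for which it has distance at least $1/2$ from all roots. There $|P|\ge2^{-m}|p_m(z')|$. At the roots that are crossed, $|\Delta/\partial_dP|$ is bounded by a polynomial in $|z|$. Estimating the integral by (\ref{h1}) and the residues by Proposition \ref{PL}, we obtain for all $L,k,l$ and $\ve>0$
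\begin{equation}\label{bd}
|\Delta(z')\,\Pi_L(z')\,\partial_y^lf(z',y)|\le C(1+|z'|)^{-k}\qquad(z'\in\Gamma'_L,\ y\ge\ve).
\end{equation}
By Riemann's extension theorem, $y\mapsto\Delta f(\cdot,y)$ is therefore a $C^\infty$ map from $(0,\infty)$ to the space $\cH$ in $d-1$ variables.

Let $\Pi_\infty(z')$ be an entire function such that each $\Pi_\infty/\Pi_L$ is holomorphic and zero-free near $\Gamma'_L$. For $y>0$ the meromorphic function $\Pi_\infty f(\cdot,y)$ is holomorphic off $V(p_m)$. So its polar set is a union of irreducible components of $V(p_m)$. Each component meets $\Omega'_N$, where the function is holomorphic because $f=\tilde\vp$. Thus there are no poles, and $f(\cdot,y)\in\cH$ by (M) and (\ref{bd}).

Multiplication by $\Delta$ is an isomorphism of $\cH$ onto a closed subspace, so $y\mapsto f(\cdot,y)\in\cH$ is $C^\infty$. By Lemma \ref{mel}, $y\mapsto\vp(\cdot,e^y)$ is a $C^\infty$ map from $(0,\infty)$ to $\cS(\R^{d-1})$. \qed

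For obstructed $P$ we construct wave packets that rule out solvability. Put $\Sigma_l=[-1,1]^{d-1}\times\{e^l\}$ and $X_l=[-1,1]^{d-1}\times[e^{-1},e^{l+2}]$.

\begin{lemma}\label{pack}
Let $P$ be obstructed, with $j=d$. There are integers $M_1,M_2,\dots$ with the following property. For every $N_0$ there is $l$ such that for every $L_0\ge M_l$ there are $\vp_n\in C^{L_0+\deg P}$ and $\psi_n,\psi_n'\in C^{L_0}$, all supported in $X_l$, such that

(a) $\max_{|\alpha|\le M_l}\sup_{\Sigma_l}|\partial^\alpha\vp_n|\to\infty$;

(b) $P^*\vp_n=\psi_n+\psi_n'$ and $\supp\psi_n\subset[-1,1]^d$;

(c) $(\psi_n)$ is bounded in $C^{N_0}$ and $(\psi_n')$ is bounded in $C^{L_0}$.
\end{lemma}

\Proof We use (\ref{red}). We have $g(t)=ct^\rho(1+O(|t|^{-\kappa}))$ with $\kappa>0$. Fix $\beta\in(0,1)$ with $1-\beta<\min(\kappa,\rho)$. If $\re t>0$ and $\re t\ge\re t^\beta$, then $\pi/2-|\arg t|\ge c_1|t|^{\beta-1}$ with $c_1>0$. Since $g$ is admissible, it follows that for large $t$ in this region
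\begin{equation}\label{grow}
\re g(t)\ge c_2|t|^{\rho+\beta-1}\to\infty .
\end{equation}

For large $A\ge1$ we have $\re(g'/c)>0$ on the half-plane $\re t>A$, so $g$ is injective there. Let $G$ be the open set of all $w'$ such that $-a\cdot w'=g(\tau)$ for some $\tau=\tau(w')$ with $\re\tau>A$. After enlarging $A$, we may assume that $\tau(w')$ is a root of $Q(w',\cdot)$ of constant finite multiplicity $\mu$. Put $h=\re(\tau-\tau^\beta)$ on $G$. The set $\{h\ge A+2\}$ is closed in $\C^{d-1}$. On $G\cap\overline{\Omega'_N}$ we have $\re g(\tau)\le N$. So by (\ref{grow}) there are constants $\Lambda_N\ge A+2$ with $h\le\Lambda_N$ on $G\cap\overline{\Omega'_N}$.

For each $l$ choose a real $t_l>A$ with $t_l-(l+2)t_l^\beta\ge l^2+A+2$. Put $w^l=-g(t_l)\one$, so that $\tau(w^l)=t_l$. Choose $M\in\N$ with $w^l\in\Gamma'_{M-1}$ and set $M_l=d(M+1)+\mu$.

Given $N_0$, let $N=N_0+2d$ and choose $l$ with $\lambda:=(l+2)\Lambda_N<l^2$. Given $L_0$, let $L=N+L_0+\deg P$. The function $\phi(w')=\sum_k(w_k+L+2)^{1/2}$ has positive real part on $\Omega'_{L+1}$, and $\re\phi\to\infty$ as $w'\to\infty$ there. Choose $\delta>0$ with $\delta\re\phi(w^l)\le1$. Then choose $B>|w^l|$ such that $\delta\re\phi\ge(l+2)\Lambda_{L+1}$ at all points of $\Omega'_{L+1}$ with $|w'|\ge B$. Let $\chi\in\cD(G)$ be $1$ near the compact set $\{h\ge A+2,\ |w'|\le B\}$, which contains $w^l$.

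Near $\supp\chi$ and for large $n$, exactly $\mu$ roots $\tau_{n,\nu}(w')$ of $t\mapsto P(i\xi_n'+w',i\xi_{n,d}+r_nt)$ lie close to $\tau(w')$, and they converge to it uniformly. The function
$$H_n(w',y)=e^{-r_n((l+2)\tau^\beta+\delta\phi)}\sum_{\nu=1}^\mu e^{(i\xi_{n,d}+r_n\tau_{n,\nu})(l+1-y)}$$
is holomorphic in $w'$ and is annihilated by $P_n=P(i\xi_n'+w',-\partial_y)$.

In what follows $-1\le y\le l+2$ and $w'\in\Omega'_{L+1}$. All upper bounds also hold for each $y$-derivative, since powers of $|\xi_n|$ and $r_n$ are $e^{o(r_n)}$ by (\ref{red}). On $\supp\chi$ we have
$$|H_n|\le\exp\big(r_n((l+2)h-\delta\re\phi+o(1))\big),$$
and $|H_n|\le e^{o(r_n)}$ if $y\ge l+1$. Therefore
\begin{equation}\label{Hn}
|H_n|\le e^{r_n(\lambda+o(1))}\quad\text{on }\supp\chi,\text{ if }w'\in\supp\bar\partial\chi\text{ or }w'\in\overline{\Omega'_N}\text{ or }y\ge l+1 .
\end{equation}

Solve $\bar\partial b_n=H_n\bar\partial\chi$ on $\Omega'_{L+1}$ by (H). Then $b_n$ is smooth in $y$, and $|b_n|\le(1+|w'|)^{d+2}e^{r_n(\lambda+o(1))}$ on $\overline{\Omega_L'}$. Put
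$$\Phi_n=(\chi H_n-b_n)/\omega,\qquad\omega=\prod_k(w_k+L+2)^K,$$
with a large fixed $K$. This is holomorphic in $w'$. Take $\chi_0\in\cD((-1,l+2))$ with $\chi_0=1$ on $[0,l+1]$. By Lemma \ref{mel}(b) and Sobolev's lemma there is $\vp_n\in C^{L-2d}$, even in $x'$ and zero for $x_d\le0$, with
$$\tilde\vp_n(i\xi_n'+w',y)=\chi_0(y)\,\Phi_n(w',y).$$
Moving the contour in the Mellin inversion formula to the right shows that $\supp\vp_n\subset X_l$. The transform of $P^*\vp_n$ is
$$[P_n,\chi_0]\Phi_n-\chi_0\,\omega^{-1}P_nb_n ,$$
and both terms are holomorphic in $w'$. Let $\psi_n$ correspond to the part of the commutator term with $y\le0$. Let $\psi_n'$ correspond to the rest, in which the commutator term is supported in $y\ge l+1$. Then (b) holds. By (\ref{Hn}) and Lemma \ref{mel}(b), applied on $\Gamma'_N$ and on $\Gamma'_L$,
\begin{equation}\label{up}
\|\psi_n\|_{C^{N_0}}+\|\psi_n'\|_{C^{L_0}}\le e^{r_n(\lambda+o(1))}.
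\end{equation}

It remains to bound $\vp_n$ from below. The function
$$f_n(y)=\sum_\nu e^{r_n(\tau_{n,\nu}(w^l)-t_l)(l+1-y)}$$
solves a differential equation of order $\mu$ whose characteristic roots are $o(r_n)$, and $f_n(l+1)=\mu$. Gronwall's inequality gives $\max_{k<\mu}|f_n^{(k)}(l)|\ge e^{-o(r_n)}$. By the choice of $t_l$ and $\delta$, and because $b_n$ is of smaller order,
$$\max_{k<\mu}|\partial_y^k\Phi_n(w^l,l)|\ge e^{r_n(l^2+1)}$$
for large $n$. By (M) and Lemma \ref{mel}(a), the left side is at most $C\max_{|\alpha|\le M_l}\sup_{\Sigma_l}|\partial^\alpha\vp_n|$. Multiplying all functions by $e^{-r_nl^2}$ and using (\ref{up}), we obtain (a) and (c). \qed

We can now prove the main theorem.

\begin{theorem}\label{tD}
A non-trivial Euler operator $P(\theta)$ is surjective on $\cD'(\R^d)$ if and only if $P$ is not obstructed.
\end{theorem}

\Proof Let $P$ be obstructed, with $j=d$. Consider the Fr\'echet space of all families $\mu=(\mu_{l,\alpha})_{l\ge1,\,|\alpha|\le M_l}$, where $\mu_{l,\alpha}$ is a complex measure on $\Sigma_l$, and put $T_\mu=\sum\partial^\alpha\mu_{l,\alpha}\in\cD'(\R^d)$. For each $N_0$, the corresponding $l$, and each $L_0\ge\max(M_1,\dots,M_{l+2})$, take a sequence $\vp_n$ from Lemma \ref{pack}. The functionals $\mu\mapsto T_\mu(\vp_n)$ are continuous, and by Lemma \ref{pack}(a) they are not equicontinuous. By the Banach--Steinhaus and Baire theorems there is one $\mu$ such that $T_\mu(\vp_n)$ is unbounded for all of these countably many sequences.

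Suppose $P(\theta)S=T_\mu$. Let $N_0$ be the order of $S$ near $[-1,1]^d$, and let $L_0$ be large enough to exceed also the order of $S$ near $X_l$. Then $T_\mu(\vp_n)=S(\psi_n)+S(\psi_n')$ is bounded, a contradiction.

Now let $P$ be not obstructed. Its factors are not obstructed either, so we may assume that $P$ is irreducible. By the Hahn--Banach theorem it suffices to find, for each continuous seminorm $p$ on $\cD$, a continuous seminorm $q$ with $p(\vp)\le q(P^*\vp)$ for all $\vp\in\cD$. We follow H\"ormander's scheme \cite[Section 10.7]{H1}. We may assume $p\ge\|\cdot\|_{C^{N_1+1}}$. Put $K_n=[-n,n]^d$. Since $P^*$ is an isomorphism of $\cS$ onto its range, there is $q_1$ with $p\le q_1\circ P^*$ on $\cD(K_2)$.

Assume $p\le q_n\circ P^*$ on $\cD(K_{n+1})$. We claim that for large $\nu$ the seminorm
$$q_{n+1}(\psi)=(1+2^{-n})\,q_n(\psi)+\nu\sum_{|\alpha|\le\nu}\sup_{x\notin K_n}|\partial^\alpha\psi(x)|$$
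satisfies $p\le q_{n+1}\circ P^*$ on $\cD(K_{n+2})$. Otherwise there are $\vp_\nu\in\cD(K_{n+2})$ with
$$p(\vp_\nu)=1,\qquad q_n(P^*\vp_\nu)\le(1+2^{-n})^{-1},\qquad P^*\vp_\nu\to0\text{ in }C^\infty(\R^d\setminus K_n).$$
A subsequence converges in $C^{N_1}$, and by Lemma \ref{reg}(a) the limit vanishes outside $K_n$. Consider the Fr\'echet space of all $\vp\in C^{N_1}$ with support in $K_{n+2}$ and $P^*\vp\in C^\infty(\R^d\setminus K_n)$. By Lemma \ref{reg}(b) and the closed graph theorem, restriction maps it continuously into $C^\infty(\R^d\setminus K_n)$. So the subsequence tends to $0$ in $C^\infty(\R^d\setminus K_n)$. If $\chi\in\cD(K_{n+1})$ is $1$ near $K_n$, then $(1-\chi)\vp_\nu\to0$ in $\cD$ along the subsequence, and
$$1=\lim p(\chi\vp_\nu)\le\limsup q_n(P^*(\chi\vp_\nu))\le(1+2^{-n})^{-1}.$$
This contradiction proves the claim. On $\cD(K_l)$ we have $q_{n+1}=(1+2^{-n})q_n$ for $n\ge l$. Hence $q=\lim q_n$ is a continuous seminorm on $\cD$, and it has the required property. \qed

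In two variables the criterion takes an explicit form.

\begin{corollary}\label{c2}
$P(\theta)$ fails to be surjective on $\cD'(\R^2)$ if and only if, possibly after interchanging the variables, there are $\epsilon=\pm1$ and a Puiseux series $f$ with $P(\epsilon i\lambda,f(\lambda))=0$ such that, as $\lambda\to+\infty$,
$$f(\lambda)=-\epsilon i\,b\,\lambda^\kappa(1+o(1))\quad\text{with }b>0,\ \kappa>1,\qquad\re f(\lambda)=O(\lambda^{\kappa-1}).$$
In particular, for $p\ge2$ the operator $\theta_2-c\,\theta_1^p$ is surjective unless $c\,(\epsilon i)^{p-1}$ is a negative real number for $\epsilon=1$ or $\epsilon=-1$.
\end{corollary}

\Proof Let $Q(s,t)$ be a $2$-localization. If $\xi_{n,1}$ has a bounded subsequence, the highest power of $z_2$ in $P$ dominates. Then $Q$ is a polynomial in $s$ times a polynomial in $t$, and gives no obstruction. Otherwise $Q$ is a product of normalized limits of the factors (\ref{fac}), which have degree at most $1$. It gives an obstruction exactly when one of these is proportional to $s+ct+{\rm const}$ with $c>0$. This means that $\epsilon if'(\lambda_n)/r_n$ has a positive limit and that $(i\xi_{n,2}-f(\lambda_n))/r_n$ converges. Since $r_n\to\infty$, the stated conditions on $f$ follow. Conversely, if they hold, take $\lambda_n=n$, $r_n=n^{\kappa-1}$ and $\xi_{n,2}=\im f(n)$. \qed

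The classical operators behave as follows.

\begin{corollary}\label{c3}
(a) If $P(\partial)$ is hypoelliptic, then $P(\theta)$ is surjective on $\cD'(\R^d)$. This applies to $\sum_{j\le d}\theta_j^p$ for even $p$ and to $\sum_{j<d}\theta_j^2\pm\theta_d$.

(b) The operator $\sum_{j<d}\theta_j^2+i\theta_d$ is not surjective on $\cD'(\R^d)$ for $d\ge2$. The operator $\sum_{j<d}\theta_j^2-\theta_d^2$ is not surjective for $d\ge3$.
\end{corollary}

\Proof (a) Suppose that $P$ is obstructed, and use (\ref{red}). Choose $\lambda\in\R$ such that $q(\cdot,i\lambda)$ is not constant and $\xi_{n,d}+r_n\lambda$ is unbounded. By Hurwitz's theorem $P$ has zeros $(i\xi_n'+s_n\one,\,i(\xi_{n,d}+r_n\lambda))$ with bounded $s_n$. These form an unbounded set with bounded real parts, which is impossible for a hypoelliptic operator \cite[Section 11.1]{H1}.

(b) For the first operator, $\xi_n=(n,0,\dots,0,-n^2)$ and $r_n=2n$ give the $d$-localization $w_1+w_d$. For the second, $\xi_n=(n^2,n^3,0,\dots,0,-(n^6+n^4)^{1/2})$ and $r_n=n$ give the $1$-localization $w_1+w_2+w_d$. \qed

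We close with the discrepancy between Corollary \ref{c3}(a) and Section 2 of \cite{V2}, referring to the arXiv version. There the operators named in (a) are stated to be non-surjective for $d\ge3$. For $P(\theta)=Q(\theta_x)+\theta_y^p$ and a solution $S$ of $P(\theta)S=\sum f_n(x)\otimes\delta^{(n)}(y)$, the argument considers the moments $S_n(\gamma)=S(\gamma(x)\chi(y)y^n/n!)$, where $\chi$ is a cut-off function. It concludes that
$$(Q(\theta)+(-n-1)^p)S_n=(-1)^nf_n .$$
To do so it treats a formal series $\sum(-1)^nR_n\otimes\delta^{(n)}$ as a distribution supported in $y=0$, although the series is not known to be locally finite. This step does not depend on the choice of the $f_n$, and its conclusion is false in general. For $P(\theta)=\sum\theta_j^2$, $f_n=0$, $S=1$ and $\chi\ge0$, the left side with $n=0$ is the constant $\int\chi\ne0$. The assertion of \cite{V2} that non-surjective Euler operators exist for $d\ge3$ is nevertheless true, by Corollary \ref{c3}(b), and the results of \cite{V2} on distributions of finite order are not affected.

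\end{document}
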